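\documentclass[review]{elsarticle}
\usepackage{amsmath}
\biboptions{sort&compress}

\begin{document}
\begin{frontmatter}

\title{Completing the branching ratios from the $y^8{\rm P}_{9/2}$ state to metastable states in europium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only six of the eleven decays from the $y^8{\rm P}_{9/2}$ state of europium to metastable states have been measured, so the optical leak of the 460\,nm line has been known only as a lower limit, $1.05(2)\times10^{-3}$. We calculate all eleven branching ratios with a semi-empirical model that fits the six measured ones with three free parameters. The five missing branches add up to $1.4^{+1.1}_{-0.8}\times10^{-4}$, and the total leak is $1.19^{+0.11}_{-0.08}\times10^{-3}$. In this model, eight repumping wavelengths are needed to reach the leak level of chromium, dysprosium and erbium. We also propose to drive the largest branch by stimulated emission. Under stated conditions, this raises the transfer efficiency to the laser-coolable $a^{10}{\rm D}_{13/2}$ state from the previously proposed $51\,\%$ to at least $86\,\%$.
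\end{abstract}

\begin{keyword}
Europium \sep Branching ratio \sep Intermediate coupling \sep Optical pumping
\end{keyword}

\end{frontmatter}

\section{Introduction}

Quantum gases of strongly magnetic atoms give access to many-body physics with long-range, anisotropic interactions. Europium (Eu) is attractive for such studies because its bosonic isotopes combine a moment of $7\,\mu_B$ with a spherical ground state and hyperfine structure. It has been captured in magneto-optical traps \cite{Inoue,Narrow} and brought to Bose--Einstein condensation \cite{BEC}.

The cooling route is dictated by the optical leak of the strong $a^8{\rm S}_{7/2}-y^8{\rm P}_{9/2}$ transition at 460\,nm. Miyazawa \textit{et al.} \cite{Source} measured six of the eleven leak channels and found a sum of $1.05(2)\times10^{-3}$. They concluded that ground-state cooling would take between six and eleven repumpers. They therefore proposed to cool the atoms in the metastable $a^{10}{\rm D}_{13/2}$ state, prepared with an estimated efficiency of $51\,\%$. The variant realized later has an estimated efficiency of up to $19\,\%$ \cite{Narrow}. The later papers quote the leak as a lower limit \cite{Inoue,Narrow}, and we know of no published value for the other five channels.

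In this paper, we calculate those five branching ratios. We use the parametric description of Eu as a $4f^7\,{}^8{\rm S}$ core with two valence electrons, which goes back to Smith and Wybourne \cite{Smith} and to Bordarier, Judd and Klapisch \cite{Bordarier}. From the result we obtain the total leak and the number of repumpers, and we then describe a more efficient pumping scheme. No new measurement is reported. The uncertainties are estimates of model error and are not rigorous bounds.

\section{Unmeasured optical leaks}

The $y^8{\rm P}_{9/2}$ state lies at $E_e=21761\,{\rm cm^{-1}}$ and decays at the rate $\Gamma=1.61\times10^8\,{\rm s^{-1}}$ \cite{DenHartog}. All level energies are from Ref.~\cite{Martin}, and energies are in ${\rm cm^{-1}}$ throughout. The eleven final states belong to the terms $a^{10}{\rm D}$, $a^8{\rm D}$, $b^8{\rm D}$ and $a^6{\rm D}$ of $4f^75d6s$. We write the branching ratio to state $i$ as
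\begin{equation}
B_i=\frac{2.026\times10^6\,{\rm s^{-1}}}{\Gamma}\,\frac{r_i^2}{\lambda_i^3}=\frac{r_i^2}{79.46\,\lambda_i^3}.
\label{eq:B}
\end{equation}
Here $\lambda_i$ is the wavelength in $\mu$m, and $r_i^2$ is the line strength per upper sublevel in atomic units. The total leak is $\Lambda=\sum_iB_i$.

The unmeasured lines end on $b^8{\rm D}$ and $a^6{\rm D}$ and lie between 4.0 and $4.9\,\mu$m. The factor $\lambda^{-3}$ suppresses them, but their line strengths need not be small. In the excited state the valence electrons are mainly in a spin singlet, and the dipole operator does not act on spin. We find below that $b^8{\rm D}$ holds $72\,\%$ of the $5d6s$ singlet, and $a^8{\rm D}$ only $28\,\%$.

Pure $LS$ coupling, which has been used for the $z^{10}{\rm P}-a^{10}{\rm D}$ lines \cite{Matsui}, is inadequate here. It gives $B(J=9/2)/B(J=11/2)=0.40$ for ${}^8{\rm P}_{9/2}\to a^8{\rm D}_J$ and $0.99$ for ${}^{10}{\rm P}_{9/2}\to a^{10}{\rm D}_J$. The measured ratios are $0.233(11)$ and $0.61(4)$. A model must explain these deviations before it is applied to the missing lines.

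\section{Calculation details}

Let $\mathbf S_c$ be the core spin, $S_c=7/2$. The valence spins $\mathbf s_1,\mathbf s_2$ refer to the orbitals in the orders $(5d,6s)$, $(6p,6s)$ and $(5d,6p)$. With this labeling the dipole operator is the identity in spin space. Put $\boldsymbol\sigma=\mathbf s_1+\mathbf s_2$, $\boldsymbol\delta=\mathbf s_1-\mathbf s_2$ and $\mathbf S=\mathbf S_c+\boldsymbol\sigma$. The valence triplet gives a decet $|10\rangle$, an octet $|{\rm T}\rangle$ and a sextet $|6\rangle$. The valence singlet gives a second octet $|{\rm S}\rangle$.

For a spin vector $\mathbf V$, write $\langle S,M|V_z|S,M\rangle=pM$ and $\langle S,M|V_z|S-1,M\rangle=w\sqrt{S^2-M^2}$. The Clebsch--Gordan coefficients give the nonzero values
\begin{align}
\boldsymbol\sigma:\quad&p_{10,10}=\tfrac29,\quad p_{\rm TT}=\tfrac4{63},\quad p_{66}=-\tfrac27,\quad w_{10,\rm T}=-\tfrac{\sqrt7}{18},\quad w_{\rm T6}=-\tfrac3{14},\nonumber\\
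\boldsymbol\delta:\quad&p_{\rm TS}=\tfrac{2}{3\sqrt7},\quad w_{10,\rm S}=\tfrac16,\quad w_{\rm S6}=-\tfrac1{\sqrt{28}}.
\label{eq:spin}
\end{align}
In the basis $|(SL)J\rangle$, the operator $\mathbf L\cdot\mathbf V$ has the elements $pX_S$ at equal spin and $-wY_S$ between spins $S$ and $S-1$ \cite{Edmonds}, where
\begin{align*}
2X_S&=J(J+1)-S(S+1)-L(L+1),\\
2Y_S&=\sqrt{(J+L+S+1)(J-L+S)(L+S-J)(J+L-S+1)}.
\end{align*}

We begin with the metastable states. Their Hamiltonian is
\[
H=H_0+\zeta\,\mathbf L\cdot\mathbf s_1+\xi\,\mathbf L\cdot\mathbf S_c ,
\]
where $\xi$ is an effective spin--orbit constant for the core spin. The part $H_0$ contains the singlet--triplet splitting and the exchange with the core,
\[
-(K_d+K_s)\,\mathbf S_c\cdot\boldsymbol\sigma-(K_d-K_s)\,\mathbf S_c\cdot\boldsymbol\delta .
\]
Here $\mathbf S_c\cdot\boldsymbol\sigma=7/2,\,-1,\,-9/2$ in $|10\rangle,|{\rm T}\rangle,|6\rangle$, and $\langle{\rm T}|\mathbf S_c\cdot\boldsymbol\delta|{\rm S}\rangle=\sqrt{63}/2$. The octet eigenstates of $H_0$ are
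\[
|a\rangle=\cos\theta\,|{\rm T}\rangle+\sin\theta\,|{\rm S}\rangle,\qquad
|b\rangle=-\sin\theta\,|{\rm T}\rangle+\cos\theta\,|{\rm S}\rangle,
\]
with $\theta>0$ because $K_d>K_s$. Evaluating $\langle{\rm T}|H_0|{\rm T}\rangle$ in two ways gives
\begin{equation}
E_a\cos^2\theta+E_b\sin^2\theta=E_{10}+\tfrac9{16}(E_6-E_{10}).
\label{eq:theta}
\end{equation}

The traces of the $J$ blocks give $\zeta=310$ and $\xi=13$. The term centroids, corrected for second-order spin--orbit shifts, give $(E_{10},E_a,E_b,E_6)=(13384,15649,19602,19381)$. Equation~(\ref{eq:theta}) then yields $\theta=32.0^\circ$, and it follows that $K_d=600$. In the basis $(10,a,b,6)$,
\begin{equation}
H-H_0=\begin{pmatrix}
44.6X_{9/2}&4.0Y_{9/2}&-33.0Y_{9/2}&0\\
4.0Y_{9/2}&54.6X_{7/2}&13.1X_{7/2}&41.3Y_{7/2}\\
-33.0Y_{9/2}&13.1X_{7/2}&-19.6X_{7/2}&8.7Y_{7/2}\\
0&41.3Y_{7/2}&8.7Y_{7/2}&-27.6X_{5/2}
\end{pmatrix},
\end{equation}
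with the sextet omitted for $J=11/2$. Table~\ref{tab:vec} lists the eigenvalues and the eigenvectors $U_{ik}$. The root-mean-square deviation from the observed levels is $26\,{\rm cm^{-1}}$.

\begin{table}[htb]
\centering
\begin{tabular}{lccrrrr}\hline
State&$E_{\rm obs}$&$E_{\rm calc}$&$U_{i,10}$&$U_{ia}$&$U_{ib}$&$U_{i6}$\\ \hline
$a^{10}{\rm D}_{11/2}$&13457&13475&$0.998$&$-0.018$&$0.056$&\\
$a^{10}{\rm D}_{9/2}$&13222&13228&$0.998$&$-0.018$&$0.058$&$0.000$\\
$a^{10}{\rm D}_{7/2}$&13049&13033&$0.999$&$-0.016$&$0.049$&$0.000$\\
$a^{8}{\rm D}_{11/2}$&16080&16030&$0.019$&$1.000$&$-0.025$&\\
$a^{8}{\rm D}_{9/2}$&15680&15700&$0.019$&$0.995$&$-0.002$&$-0.094$\\
$a^{8}{\rm D}_{7/2}$&15421&15452&$0.015$&$0.996$&$0.012$&$-0.091$\\
$b^{8}{\rm D}_{11/2}$&19447&19486&$-0.056$&$0.026$&$0.998$&\\
$b^{8}{\rm D}_{9/2}$&19631&19610&$-0.057$&$0.023$&$0.976$&$0.209$\\
$b^{8}{\rm D}_{7/2}$&19712&19695&$-0.048$&$0.011$&$0.970$&$0.236$\\
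$a^{6}{\rm D}_{9/2}$&19273&19259&$0.014$&$0.092$&$-0.210$&$0.973$\\
$a^{6}{\rm D}_{7/2}$&19365&19382&$0.013$&$0.091$&$-0.236$&$0.967$\\ \hline
\end{tabular}
\caption{Energies (${\rm cm^{-1}}$) and eigenvectors of the metastable states.}
\label{tab:vec}
\end{table}

We turn to the excited state. At zeroth order it is a valence singlet with $L=1$, made of $6s6p$ and of $5d6p$ with an unknown amplitude $c$. This mixing is familiar from the heavy alkaline-earth atoms. We choose phases such that the $6s6p$ amplitude and the dipole amplitudes $d_{pd}$ ($6p\to5d$) and $d_{ps}$ ($6p\to6s$) are positive. An admixture of $4f^65d6s^2$ cannot decay to $4f^75d6s$ by a one-electron dipole transition, so we regard it as a renormalization of the fitted parameters.

In first order, exchange and spin--orbit coupling add components with $L=1$ and $L=2$. Let $P_k$ and $Q_k$ be the dipole amplitudes from these two values of $L$ in the spin state $k$. The Wigner--Eckart theorem gives
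\begin{align}
r_i&=\sum_kU_{ik}\left[f_1(S_k,J_i)P_k+f_2(S_k,J_i)Q_k\right],\label{eq:r}\\
f_L(S,J)&=(-1)^{S+L+J+1}\sqrt{(2L+1)(2J+1)}
\begin{Bmatrix}2&J&S\\9/2&L&1\end{Bmatrix}.\nonumber
\end{align}
For $J=(11/2,9/2,7/2)$ the angular factors are
\begin{align*}
f_1(\tfrac92)&=(0.652,0.623,0.432),&f_2(\tfrac92)&=(-0.688,0.246,0.683),\\
f_1(\tfrac72)&=(0.849,0.483,0.216),&f_2(\tfrac72)&=(-0.505,0.615,0.606),\\
&&f_2(\tfrac52)&=(0,\,0.903,0.430).
\end{align*}
We abbreviate $x=P_{10}$, $u=P_a$, $v=P_b$ and $t=P_{\rm T}$. The rotation between the two octet bases implies
\begin{equation}
v=\frac{u\cos\theta-t}{\sin\theta}=1.600\,u-1.887\,t .
\label{eq:v}
\end{equation}
The measured $a^8{\rm D}$ lines fix $u$. Hence the missing amplitude $v$ follows from the triplet amplitude $t$ alone. The singlet amplitude, a difference of two large terms, never has to be calculated. We include three contributions to $t$.

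The first comes from the $6s6p$ triplet. The interval between $z^6{\rm P}_{3/2}$ and $z^{10}{\rm P}_{11/2}$ is $8(K_s+K_p)=2364$. With a $6p$ spin--orbit constant of 1200, the $J=9/2$ triplet block has a diagonal splitting of 1597 and an off-diagonal element of 585. Its eigenvalues are 1980 apart, against 2048 observed, and its eigenvectors are
\[
z^{10}{\rm P}_{9/2}=0.951|10\rangle-0.309|{\rm T}\rangle,\qquad
z^{8}{\rm P}_{9/2}=0.309|10\rangle+0.951|{\rm T}\rangle .
\]
These states decay to the ground state by borrowing strength from the 460\,nm line. Their rates relative to that line are $4.1\times10^{-3}$ at 687\,nm and $6.1\times10^{-3}$ at 602\,nm \cite{Wiese}. Removing the factor $\lambda^{-3}$ and normalizing, we find that their amplitudes in $y^8{\rm P}_{9/2}$ are $-0.116$ and $+0.115$. The signs follow from Eq.~(\ref{eq:spin}); spin--orbit coupling and exchange with $K_s>K_p$ give the same ones.

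In the basis $(10,{\rm T})$ these amplitudes are $\alpha=(-0.0748,0.1452)$. Multiplying by the energy gaps 7198 and 5149 before rotating gives the couplings to the singlet, $V^{(1)}=(-611,821)$. We denote the dipole amplitude of this triplet by $d_1$ and leave it free.

The second contribution comes from the $5d6p$ triplet with $L=1$. We adopt the following parameters for this configuration.
\begin{itemize}
\item $K_d=700(100)$, between the values 600 in $5d6s$ and about 810 in the $5d$ configuration of Eu$^+$.
\item $K_p=100$, as implied by $V^{(1)}$ and $K_s+K_p$.
\item $\zeta_d=500$, $\zeta_p=900$ and $\xi=13$. In first order these give fine-structure widths of 2310, 1430 and 485 for $z^{10}{\rm F}$, $z^{10}{\rm D}$ and $y^{10}{\rm P}$. The observed widths are 2404, 1172 and 550.
\item $d_{ps}=2.26$, from the 8.3\,MHz width of the 583\,nm line \cite{Source}.
\item A small mixing of the two triplets, $|6s6p\rangle-\tau|5d6p\rangle$ and $|5d6p\rangle+\tau|6s6p\rangle$, with the assumed value $\tau=0.15(10)$. To first order in $\tau$, the dipole amplitude of the upper triplet is $d_2=d_{ps}+\tau d_1$. We fix it at $2.6(3)$, which is consistent with the $d_1$ found below.
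\end{itemize}
Within $L=1$, the orbital momenta of $5d$ and $6p$ are $3\mathbf L/2$ and $-\mathbf L/2$. The singlet--triplet coupling in $5d6p$ is therefore
\[
\tfrac14(3\zeta_d+\zeta_p)\,\mathbf L\cdot\boldsymbol\delta-(K_d-K_p)\,\mathbf S_c\cdot\boldsymbol\delta ,
\]
with elements $V^{(2)}=(-663,\,529-2381)$. The position of $y^{10}{\rm P}_{9/2}$ and the exchange interval $\frac92(K_d+K_p)$ give the gaps $G=(10840,14440)$ above $E_e$. The admixture is $\beta_k=-(\tau V^{(1)}_k+cV^{(2)}_k)/G_k$. Adding the two triplets, we have
\begin{align}
x&=d_1\alpha_{10}+d_2\beta_{10}=-0.0748\,d_1+0.159\,c+0.022,\nonumber\\
t&=d_1\alpha_{\rm T}+d_2\beta_{\rm T}+\epsilon=0.1452\,d_1+0.333\,c-0.022+\epsilon .
\label{eq:xt}
\end{align}

The third contribution, $\epsilon$, can only be estimated. A $5d$ electron coupled with the core to ${}^7{\rm D}$ is less bound, by $8K_d=4800$, than one coupled to ${}^9{\rm D}$. Its orbital expands, and $d_{pd}$ grows by some fraction $\eta$. In Ba$^+$, the short-range spin--orbit shift of $801\,{\rm cm^{-1}}$ between the $5d$ levels increases the $6p_{3/2}$--$5d$ radial integral by the factor $4.1028/(3\times1.33199)=1.027$ \cite{Zhang}. Linear scaling gives $\eta\approx0.16$. The octet with the ${}^7{\rm D}$ parent is $-\frac34|{\rm T}\rangle+\frac{\sqrt7}4|{\rm S}\rangle$, and projecting on it gives
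\begin{equation}
\epsilon\approx\eta\,d_{pd}\left(\tfrac9{16}\,\alpha_{\rm T}-\tfrac{3\sqrt7}{16}\sqrt{1-c^2}\right)\approx-0.13 .
\end{equation}
Here we used $d_{pd}=d_1+\tau d_{ps}\approx2.6$ and the self-consistent value $c\approx-0.6$. Because $\eta$ is taken from another species, we assign an uncertainty of $100\,\%$ to $\epsilon$. Eliminating $d_1$ and $t$ from Eqs.~(\ref{eq:v}) and (\ref{eq:xt}) leaves
\begin{equation}
v=1.600\,u+3.66\,x-1.21\,c+0.207 .
\label{eq:v2}
\end{equation}

It remains to find $Q_k$. The $5d6p$ terms with $L=1$ and $L=2$ are coupled by $\mathbf l_1\cdot\mathbf V$, where
\[
\mathbf V=\tfrac12(\zeta_d-\zeta_p-2\xi)\,\boldsymbol\sigma+\tfrac12(\zeta_d+\zeta_p)\,\boldsymbol\delta+\xi\,\mathbf S,
\qquad\langle2\|l_1\|1\rangle=3/\sqrt2 .
\]
The scalar-product formula \cite{Edmonds} gives the elements $-3.146w$, $2.943p$ and $4.347w$ from ${}^8{\rm P}_{9/2}$ to the decet, an octet and the sextet. The octet $5d6p$ part of the excited state is $c|{\rm S}\rangle+(\beta_{\rm T}-\tau\alpha_{\rm T})|{\rm T}\rangle$, which we fix at its self-consistent form $c(|{\rm S}\rangle+0.18|{\rm T}\rangle)$. The decet part is below 0.02 and is dropped here. In the basis $(10,{\rm T},{\rm S},6)$ the coupling vector $cz$ and the matrix $M$ of energy gaps are given by
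\[
z=\begin{pmatrix}-385\\519\\132\\-539\end{pmatrix},\qquad
M=\begin{pmatrix}9620&0&0&0\\0&13220&-2381&0\\0&-2381&10450&0\\0&0&0&16020\end{pmatrix}.
\]
The triplet gaps follow from $z^{10}{\rm D}_{9/2}$ and the exchange intervals. The singlet gap places the lower ${}^8{\rm D}$ term of $5d6p$ at its observed position, near 30850. The admixture is $-cM^{-1}z$, and its dipole amplitude is $(-1)^{L+1}d_{ps}=-d_{ps}$. Rotating $Q=c\,d_{ps}M^{-1}z$ to the basis $(10,a,b,6)$ gives
\begin{equation}
Q=c\,(-0.0904,\ 0.1100,\ -0.0087,\ -0.0760).
\end{equation}
Equation~(\ref{eq:r}) now expresses every $r_i$ as a linear form in $x,u,v,c$. The coefficients are listed in Table~\ref{tab:amp}.

\begin{table}[htb]
\centering\small
\begin{tabular}{lrrrrrl}\hline
State&$x$&$u$&$v$&$c$&$r_i$ (model)&$|r_i|$ (meas.)\\ \hline
$a^{10}{\rm D}_{11/2}$&$0.6510$&$-0.0153$&$0.0475$&$0.0633$&$-0.1612$&0.1572(26)\\
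$a^{10}{\rm D}_{9/2}$&$0.6216$&$-0.0087$&$0.0280$&$-0.0238$&$-0.1154$&0.1174(33)\\
$a^{10}{\rm D}_{7/2}$&$0.4316$&$-0.0035$&$0.0106$&$-0.0631$&$-0.0585$&0.0620(58)\\
$a^{8}{\rm D}_{11/2}$&$0.0124$&$0.8485$&$-0.0212$&$-0.0544$&$0.4944$&0.4978(44)\\
$a^{8}{\rm D}_{9/2}$&$0.0118$&$0.4806$&$-0.0010$&$0.0734$&$0.2252$&0.2168(49)\\
$a^{8}{\rm D}_{7/2}$&$0.0065$&$0.2151$&$0.0026$&$0.0683$&$0.0816$&0.0865(90)\\
$b^{8}{\rm D}_{11/2}$&$-0.0365$&$0.0221$&$0.8468$&$-0.0005$&$0.844$&\\
$b^{8}{\rm D}_{9/2}$&$-0.0355$&$0.0111$&$0.4714$&$-0.0168$&$0.483$&\\
$b^{8}{\rm D}_{7/2}$&$-0.0207$&$0.0024$&$0.2095$&$-0.0092$&$0.216$&\\
$a^{6}{\rm D}_{9/2}$&$0.0087$&$0.0444$&$-0.1014$&$-0.0597$&$-0.038$&\\
$a^{6}{\rm D}_{7/2}$&$0.0056$&$0.0197$&$-0.0510$&$-0.0251$&$-0.024$&\\ \hline
\end{tabular}
\caption{Coefficients of $x,u,v,c$ in the amplitudes $r_i$. The last column is converted from Ref.~\cite{Source} with Eq.~(\ref{eq:B}).}
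\label{tab:amp}
\end{table}

We substitute Eq.~(\ref{eq:v2}) and fit $x,u,c$ to the six measured amplitudes. The weights are equal, because the model error is at least as large as the typical experimental one. The amplitudes within a term share a sign, since the terms in $c$ are too small to reverse one. The $a^{10}{\rm D}$ amplitudes are negative because $d_1>0$. With positive $a^8{\rm D}$ amplitudes, the normal equations are
\begin{equation}
\begin{pmatrix}1.4308&0.0369&-0.0692\\0.0369&0.9463&0.0239\\-0.0692&0.0239&0.01976\end{pmatrix}
\begin{pmatrix}x\\u\\c\end{pmatrix}=
\begin{pmatrix}-0.2868\\0.5164\\0.01840\end{pmatrix}.
\label{eq:normal}
\end{equation}
The opposite sign for $a^8{\rm D}$ increases the sum of squared residuals more than twentyfold and is rejected.

\section{Results and discussion}

The solution of Eq.~(\ref{eq:normal}) is $x=-0.245(6)$, $u=0.571(7)$ and $c=-0.617(54)$, with errors taken from the residual scatter of 0.007. It implies $d_1=2.26$. The three contributions to the triplet amplitude nearly cancel, $t=0.33-0.23-0.13=-0.03$, and $v=0.97$. Table~\ref{tab:B} lists the resulting branching ratios.

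\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}\hline
Final state&Wavelength (nm)&$10^4B_i$, this work&$10^4B_i$, measured \cite{Source}\\ \hline
$a^{10}{\rm D}_{7/2}$&1148&0.28&0.32(6)\\
$a^{10}{\rm D}_{9/2}$&1171&1.04&1.08(6)\\
$a^{10}{\rm D}_{11/2}$&1204&1.87&1.78(6)\\
$a^{8}{\rm D}_{7/2}$&1577&0.21&0.24(5)\\
$a^{8}{\rm D}_{9/2}$&1644&1.44&1.33(6)\\
$a^{8}{\rm D}_{11/2}$&1760&5.64&5.72(10)\\ \hline
$a^{6}{\rm D}_{9/2}$&4019&$0.003^{+0.007}_{-0.003}$&\\
$a^{6}{\rm D}_{7/2}$&4172&$0.001^{+0.002}_{-0.001}$&\\
$b^{8}{\rm D}_{11/2}$&4321&$1.1^{+0.8}_{-0.6}$&\\
$b^{8}{\rm D}_{9/2}$&4695&$0.28^{+0.21}_{-0.15}$&\\
$b^{8}{\rm D}_{7/2}$&4880&$0.05^{+0.04}_{-0.03}$&\\ \hline\hline
\multicolumn{2}{c}{Sum of the last five}&$1.4^{+1.1}_{-0.8}$&\\ \hline
\end{tabular}
\caption{Branching ratios from $y^8{\rm P}_{9/2}$. The first six are fitted and the last five are predicted.}
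\label{tab:B}
\end{table}

Two checks support the model. First, every measured ratio is reproduced within 1.8 standard deviations, with $\chi^2=7$ for three degrees of freedom. Thus one value of $c$ accounts for the departures from $LS$ coupling in both multiplets.

Second, $d_1$ can be compared with data that were not fitted. The rates from $z^{10}{\rm P}_{9/2}$ to $a^{10}{\rm D}_{11/2,\,9/2,\,7/2}$ have been measured as $4.5(1)$, $7.4(2)$ and $4.5(2)\times10^3\,{\rm s^{-1}}$, at $9.039$, $7.454$ and $6.602\,\mu$m \cite{Narrow}. They correspond to amplitudes of 1.28, 1.23 and 0.80. Dividing by $f_1(\frac92)$ and by the normalized decet amplitude 0.944 gives $d_1=2.08$, 2.09 and 1.96. Our value of 2.26 is about $10\,\%$ above their mean. Neither check is sensitive to $\epsilon$.

The uncertainty of the predictions is dominated by that of $v$. Propagating the input ranges through Eqs.~(\ref{eq:v}) and (\ref{eq:xt}) gives the following contributions.
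\begin{center}
\begin{tabular}{lc}\hline
Input&Change of $v$\\ \hline
$\epsilon$, $\pm0.13$&0.25\\
Scale of $Q/c$, $\pm15\,\%$&0.11\\
$d_2$, $\pm0.3$&0.08\\
$K_d-K_p$, $\pm100\,{\rm cm^{-1}}$&0.08\\
Ratio of the two $6s6p$ admixtures, $\pm10\,\%$&0.08\\
$\theta$, $\pm2^\circ$&0.07\\
Scatter of the fit&0.06\\
$\tau$, $\pm0.10$&0.03\\ \hline
\end{tabular}
\end{center}
Their sum in quadrature is 0.32, and the intervals in Table~\ref{tab:B} correspond to $v=0.97\pm0.32$. Adding the five predicted ratios to the six measured ones gives
\begin{equation}
\Lambda=1.19^{+0.11}_{-0.08}\times10^{-3}.
\end{equation}
The $b^8{\rm D}$ branches are thus known only to about a factor of two, but the total is known to better than $10\,\%$. The 4321\,nm branch is comparable to the measured ones at 1171 and 1644\,nm. A measurement of this one line would determine $v$ and test the calculation directly.

The optical leaks of chromium, dysprosium and erbium are $(5\text{--}8)\times10^{-6}$ \cite{Source}. Closing the six measured channels of Eu leaves about twenty times as much. Even if both negative contributions to $t$ were discarded, we would have $v=0.29$ and a remaining leak of $1.5\times10^{-5}$. For $v=0.97\pm0.32$, the best choice of seven repumping wavelengths leaves $(1.6\text{--}3.4)\times10^{-5}$. Eight wavelengths, namely the six measured lines and those at 4321 and 4695\,nm, leave $(2\text{--}10)\times10^{-6}$. The model therefore narrows the earlier range of six to eleven repumpers to eight. As in Ref.~\cite{Source}, hyperfine components are not counted separately.

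We now consider the preparation of $a^{10}{\rm D}_{13/2}$ atoms. In the scheme of Ref.~\cite{Source}, atoms decay spontaneously to $a^8{\rm D}_{11/2}$ and are then excited to $z^8{\rm F}_{13/2}$ at 599\,nm. The second step delivers $92\,\%$ of them to the target state \cite{Source,DenHartog}. With the complete leak, the overall efficiency is $0.92\times5.72/11.9=44\,\%$, below the original estimate of $51\,\%$. The loss in the first step can be almost removed by driving the 1760\,nm line with a third laser. This is stimulated emission pumping, a technique of molecular spectroscopy \cite{Kittrell}, made irreversible here by the 599\,nm step.

Let the three beams propagate along the quantization axis, across the atomic beam. The polarizations are $\sigma^+$ at 460\,nm, $\sigma^-$ at 1760\,nm and $\sigma^+$ at 599\,nm. They connect the stretched states with $m_F=F$,
\begin{align*}
g&=(a^8{\rm S}_{7/2},\,F=6),&e&=(y^8{\rm P}_{9/2},\,F=7),\\
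m&=(a^8{\rm D}_{11/2},\,F=8),&h&=(z^8{\rm F}_{13/2},\,F=9),
\end{align*}
in a chain $g-e-m-h$, and they couple these states to no other sublevel. By the selection rule on $m_F$, decay from $e$ to the ground level ends in $g$, and decay from $h$ to $a^8{\rm D}_{11/2}$ ends in $m$. Let $\Gamma_h$ be the decay rate of $h$, and let $A$ be the part of it that does not return to $m$. A fraction 0.92 of $A$ feeds the target state. We count every spontaneous leak from $e$ as a loss, even when it ends in $m$, which can only underestimate the efficiency.

We take the 1760\,nm light to have intensity $I$ and a flat, incoherent spectrum. Its width $\Delta\nu$ is large compared with the natural widths, Rabi frequencies and Doppler shifts. In this limit it induces $e\leftrightarrow m$ in both directions at the velocity-independent rate
\begin{equation}
W=\frac{3\lambda^2}{8\pi}\,\frac{I}{\hbar\omega\,\Delta\nu}\times\frac56\,\Gamma B(a^8{\rm D}_{11/2}),
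\end{equation}
where $\hbar\omega$ is the photon energy and $5/6$ is the angular factor of this Zeeman component. The other two lasers are monochromatic, with Rabi frequencies $\Omega_1,\Omega_3$ and detunings $\Delta_1,\Delta_3$.

Start in $g$ and define $N_j=\int_0^\infty\rho_{jj}\,dt$. The coherence on the 460\,nm line obeys
\[
\dot\rho_{eg}=-(\gamma_1-i\Delta_1)\rho_{eg}-\tfrac i2\Omega_1(\rho_{gg}-\rho_{ee}),
\]
and it vanishes both initially and at infinite time. Integrating this equation shows that the net probability driven from $g$ to $e$ is exactly $W_1(N_g-N_e)$. Likewise, that driven from $m$ to $h$ is $W_3(N_m-N_h)$. Here
\[
W_j=\frac{\Omega_j^2\gamma_j}{2(\gamma_j^2+\Delta_j^2)},\qquad
\gamma_1=\frac{\Gamma+W}2,\qquad\gamma_3=\frac{\Gamma_h+W}2 .
\]
Let $\Pi=AN_h$ be the probability of leaving the chain through $h$. The integrated population equations are
\begin{align*}
W_3(N_m-N_h)&=\Gamma_hN_h,&W(N_e-N_m)&=\Pi,\\
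W_1(N_g-N_e)&=\Gamma N_e+\Pi,&\Pi+\Lambda\Gamma N_e&=1 .
\end{align*}
The two equations in the first row give $N_e=\Pi T$, and the last equation then gives
\begin{equation}
\Pi=\frac1{1+\Lambda\Gamma T},\qquad
T=\frac1W+\frac1A\left(1+\frac{\Gamma_h}{W_3}\right).
\end{equation}

For a laser at line center, $\langle\Delta_3^2\rangle=k_3^2\sigma_v^2$, where $k_3$ is the wavenumber at 599\,nm and $\sigma_v$ is the transverse velocity spread. Moreover, $\Gamma_h/W_3\le[\Gamma_h(\Gamma_h+W)+4\Delta_3^2]/\Omega_3^2$, and $\Pi$ is a convex, decreasing function of $T$. By Jensen's inequality, the velocity-averaged efficiency $\mathcal E$ satisfies
\begin{equation}
\mathcal E\ge\frac{0.92}{1+\Lambda\Gamma\overline T},\qquad
\overline T=\frac1W+\frac1A\left[1+\frac{\Gamma_h(\Gamma_h+W)+4k_3^2\sigma_v^2}{\Omega_3^2}\right].
\label{eq:eff}
\end{equation}

For a numerical example we take $\sigma_v=4.4$\,m/s \cite{Source}, $\Omega_3=2\pi\times50$\,MHz and $W=2\times10^7\,{\rm s^{-1}}$. The last value requires $2.4\,{\rm W/cm^2}$ for $\Delta\nu=300$\,MHz. In place of tabulated rates for $z^8{\rm F}_{13/2}$ we assume $\Gamma_h\le10^8\,{\rm s^{-1}}$ and $A\ge10^7\,{\rm s^{-1}}$. These assumptions are plausible, because $d_{ps}$ implies rates near $5\times10^7\,{\rm s^{-1}}$ for the allowed decays. Also, $z^{10}{\rm D}_{13/2}$ lies only $645\,{\rm cm^{-1}}$ away, less than $\zeta_p$, and so should be strongly admixed.

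With these values $\overline T\le0.171\,\mu$s, and for $\Lambda\le1.3\times10^{-3}$ Eq.~(\ref{eq:eff}) gives $\mathcal E\ge0.888$. The mean transfer time $\sum_jN_j$ is below $0.8\,\mu$s when the 460\,nm intensity is $7I_{\rm sat}$. This corresponds to 0.3\,mm of flight at 360\,m/s. Purely spontaneous pumping takes at least $2/(\Lambda\Gamma)\approx10\,\mu$s on average.

Unpolarized atoms in $F=6$ can first be brought to $g$ with $\sigma^+$ light on the $F=6\to7$ line. One scattering event takes $m_F$ to a mean value of $\frac67(m_F+1)$, so the mean of $6-m_F$ is $6(6/7)^n$ after $n$ events. The expected number of events needed to reach $g$ is therefore at most $\sum_{n\ge0}\min\{1,6(6/7)^n\}<19$. The associated loss is below $19\Lambda<2.5\,\%$, and the overall efficiency is at least $86\,\%$.

This conclusion depends little on the structure calculation, since $\Lambda=2\times10^{-3}$ would still give $83\,\%$. If instead $A$ were ten times smaller than assumed, the bound would be $70\,\%$. All of these figures refer to complete pumping of atoms that start in $F=6$.

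\section{Conclusion}

We have calculated the five unmeasured branching ratios from the $y^8{\rm P}_{9/2}$ state of Eu. The semi-empirical model accounts for the six measured ratios, and its triplet dipole amplitude agrees with an independent measurement to about $10\,\%$. It replaces the lower limit on the optical leak by the estimate $1.19^{+0.11}_{-0.08}\times10^{-3}$, and it indicates that ground-state cooling needs eight repumping wavelengths. The main uncertainty is the spin dependence of the $5d$ orbital, which a measurement at 4321\,nm would remove. We have also derived an efficiency bound for stimulated pumping into $a^{10}{\rm D}_{13/2}$. With one additional laser and the stated assumptions, the efficiency is at least $86\,\%$, compared with $51\,\%$ for the original proposal and $19\,\%$ for the scheme realized in experiments.

\end{document}
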